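\documentclass[10pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,body={160mm,235mm},centering]{geometry}
\usepackage{hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\T}{\mathbb T}
\newcommand{\F}{\mathbf F}
\newcommand{\bd}{\mathbf d}
\newcommand{\cC}{\mathcal C}
\newcommand{\cE}{\mathcal E}
\newcommand{\cA}{\mathcal A}
\newcommand{\cF}{\mathcal F}
\newcommand{\cS}{\mathcal S}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\eps}{\varepsilon}
\newcommand{\etab}{\eta_{\mathbf b}}
\newcommand{\etaf}{\eta_{\mathbf f}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}
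\allowdisplaybreaks

\begin{document}

\title[Heat kernels for kinetic SDEs with distributional drift]{A short proof of the heat kernel estimates for kinetic SDEs with distributional drift}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Menozzi and Pagliarani proved well-posedness, two-sided Gaussian bounds and regularity estimates for kinetic SDEs with multiplicative noise and a drift of anisotropic regularity $\beta\in(-1/2,0)$. We give a shorter proof of their theorem. A change of the velocity variable, equal to the identity at the final time, identifies the mollified heat kernel with that of a kinetic SDE whose coefficients are uniformly non-singular. The change of variable need not be differentiable in the position, but it preserves the class of coefficients for which Gaussian bounds are known. The argument also reaches the limiting H\"older exponents in the backward and forward variables.
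\end{abstract}

\maketitle

\section{Introduction}

\subsection{Statement of the problem and related literature}
This paper concerns the formal system on $\R^{2d}$
\begin{equation}\label{SDE}
\begin{cases}
\mathrm dX^1_t=\big(F_1+b\big)(t,X_t)\dd t+\sigma(t,X_t)\dd W_t,\\
\mathrm dX^2_t=F_2(t,X_t)\dd t,
\end{cases}\qquad t\in[0,T].
\end{equation}
Here $W$ is a $q$-dimensional Brownian motion, and $\sigma$ and $\F=(F_1,F_2)$ are functions. The drift $b(t,\cdot)$ is a distribution in the Besov space $\cC^\beta$, $\beta\in(-1/2,0)$, built on the distance
\[
|x|_\bd=|x_1|+|x_2|^{1/3},\qquad x=(x_1,x_2)\in\R^d\times\R^d .
\]

For $b=0$, Gaussian bounds on the transition density are due to Chaudru de Raynal, Menozzi, Pesce and Zhang \cite{CMPZ}. Kinetic equations with distributional drift and additive noise were solved in \cite{HZZZ,IPRT,CHZ}. The theorem for \eqref{SDE} is due to Menozzi and Pagliarani \cite{MP}, and theirs is the only proof we know. They expand the density around the one for $b=0$, estimate products of two heat kernels in a dual Besov space, and close the estimates by a Gronwall--Volterra argument.

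For non-degenerate equations two methods are available. Perkowski and van Zuijlen \cite{PvZ} use a parametrix. Zhang and Zhao \cite{ZZ}, whose work is the closest to ours in method, remove the drift by Zvonkin's transformation \cite{Zv,FIR} and transfer known bounds from the transformed equation; see also \cite{XXZ}. In the kinetic case the transformation is in general not $C^1$ in $x_2$. This is noted as an obstacle in \cite[Section 1.2]{HZZZ} and \cite[Section 1.2]{CHZ}, and in \cite{MP} the transformation serves only to prove tightness.

Our observation is that no derivative in $x_2$ is needed. The corrector $u$ is H\"older of order $(2+\beta)/3$ in $x_2$, which is more than \cite{CMPZ} requires of $F_2$. So the map $x\mapsto(x_1+u(r,x),x_2)$ preserves the hypotheses of \cite{CMPZ}. We rescale the time interval to $[0,1]$ and choose $u(1,\cdot)=0$. Then, for mollified $b$,
\begin{equation}\label{key}
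p(0,x,1,y)=\widehat p\,\big(0,(x_1+u(0,x),x_2),1,y\big),
\end{equation}
where $\widehat p$ is the density of a system without singular drift. There is no Jacobian, and the forward variable is unchanged. Every estimate, the lower bound included, is read off \eqref{key}.

\subsection{Assumptions and main results}
Fix $T>0$, $\beta\in(-1/2,0)$ and $\nu\in(-2\beta,1)$, and put
\[
\gamma:=\nu+\beta\in(-\beta,1+\beta).
\]
We write $\nabla_i$ for the Jacobian in $x_i$, so that gradients are row vectors. Assumption \textbf{[H]} asks that the coefficients be measurable and satisfy the following, for some $K\ge1$ and all $t,x,x'$.
\begin{itemize}
\item[\textbf{[H-H\"or]}] $K^{-1}I\le\sigma\sigma^*\le KI$, and $\nabla_1F_2$ takes values in a compact convex set $\cE$ of invertible matrices.
\item[\textbf{[H-$\F$]}] $\sup_t|\F(t,0)|<\infty$, and
\begin{align*}
|F_1(t,x)-F_1(t,x')|&\le K(1+|x-x'|),\\
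|\nabla_1F_2(t,x)-\nabla_1F_2(t,x_1',x_2)|&\le K|x_1-x_1'|^\gamma,\\
|F_2(t,x)-F_2(t,x_1,x_2')|&\le K\big(|x_2-x_2'|^{(1+\gamma)/3}+|x_2-x_2'|\big).
\end{align*}
\item[\textbf{[H-$\sigma$]}] $|\sigma(t,x)-\sigma(t,x')|\le K|x-x'|_\bd^\gamma$.
\item[\textbf{[H-$b$]}] $\|b(t,\cdot)\|_{\cC^\beta}\le K$.
\end{itemize}
These are the assumptions of \cite{MP} with the seminorms written out, after modifying the coefficients on a null set of times. Since $\nabla_1F_2$ is bounded there, taking $\cE$ compact loses nothing. Unless stated otherwise, the constants $C,c,\lambda$, and those implicit in $\asymp$ and $O(\cdot)$, depend only on
\[
\Theta:=(d,T,\beta,\gamma,K,\cE).
\]

Let $\T_\tau x=(\tau^{1/2}x_1,\tau^{3/2}x_2)$, and let $g_\lambda(\tau,\cdot)$ be the centred Gaussian density with covariance $\lambda\T_\tau^2$. Fix a smooth compactly supported probability density $\rho$ on $\R^{2d}$, and let $\rho_\eps=\eps^{-2d}\rho(\cdot/\eps)$. The flow $t\mapsto\widetilde\theta_{t,s}(x)$ starts from $x$ at time $s$ and follows the field
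\[
\widetilde\F(t,\cdot)=\big(F_1(t,\cdot)*\rho_1,\ F_2(t,\cdot)*\rho_{(t-s)^{3/2}}\big).
\]
We set $G_\lambda(s,x,t,y):=g_\lambda(t-s,\widetilde\theta_{t,s}(x)-y)$.

\begin{theorem}[The degenerate case]\label{main}
Assume \textbf{\textup{[H]}}. Let $X$ be the canonical process and $(\cF_s)$ its filtration.
\begin{itemize}
\item[(i)] \emph{Well-posedness.} For each $t_0\in[0,T)$ and each law $\mu_0$ on $\R^{2d}$, the martingale problem of Definition~\ref{defMP} has exactly one solution $\PP_{t_0,\mu_0}$. We write $\PP_{s,x}=\PP_{s,\delta_x}$.
\item[(ii)] \emph{Markov property.} Put $P(s,x;t,H)=\PP_{s,x}(X_t\in H)$. For $t_0\le s\le t\le T$ and Borel $H$,
\[
\PP_{t_0,\mu_0}(X_t\in H\mid\cF_s)=P(s,X_s;t,H)\quad\text{a.s.}
\]
\item[(iii)] \emph{Transition density estimates.} For $0\le s<t\le T$, the law $P(s,x;t,\cdot)$ has a density $p(s,x,t,\cdot)$. Put $\tau=t-s$ and omit $s,t$ from $p$ and $G$. There are $C,\lambda\ge1$, depending only on $\Theta$, such that
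\begin{align}
C^{-1}G_{1/\lambda}(x,y)\le p(x,y)&\le C\,G_\lambda(x,y),\label{E1}\\
|\nabla_{x_1}p(x,y)|&\le C\tau^{-1/2}G_\lambda(x,y),\label{E2}\\
|p(x,y)-p(x',y)|&\le C\Big(\frac{|x-x'|_\bd}{\sqrt\tau}\Big)^{1+\etab}\big(G_\lambda(x,y)+G_\lambda(x',y)\big)\quad\text{if }x_1=x_1',\label{E3}\\
|\nabla_{x_1}p(x,y)-\nabla_{x_1}p(x',y)|&\le \frac C{\tau^{1/2}}\Big(\frac{|x-x'|_\bd}{\sqrt\tau}\Big)^{\etab}\big(G_\lambda(x,y)+G_\lambda(x',y)\big),\label{E4}\\
|\nabla_{x_1}^\delta p(x,y)-\nabla_{x_1}^\delta p(x,y')|&\le \frac C{\tau^{\delta/2}}\Big(\frac{|y-y'|_\bd}{\sqrt\tau}\Big)^{\etaf}\big(G_\lambda(x,y)+G_\lambda(x,y')\big),\label{E5}
\end{align}
for all $x,x',y,y'\in\R^{2d}$, $\delta\in\{0,1\}$, $\etab\in(0,1+\beta]$ and $\etaf\in(0,\nu+\beta]$.
\end{itemize}
\end{theorem}

\begin{theorem}[The non-degenerate case]\label{nondeg}
Let $F_1,\sigma,b$ be defined on $[0,T]\times\R^d$ and satisfy their part of \textbf{\textup{[H]}} for the Euclidean distance. Then Theorem~\ref{main}, without \eqref{E3}, holds on $\R^d$ for the first equation of \eqref{SDE}. Here $g_\lambda(\tau,\cdot)$ has covariance $\lambda\tau I$, and $\widetilde\theta$ is the flow of $F_1*\rho_1$.
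\end{theorem}

\begin{remark}[About the results and the proof]
These are Theorems 1 and 2 of \cite{MP}, except that the endpoints $\etab=1+\beta$ and $\etaf=\nu+\beta$ are excluded there. We use no result of \cite{MP}. Besides classical stochastic calculus, our inputs are two standard facts on Besov spaces and the theorem of \cite{CMPZ} for $b=0$, all of which \cite{MP} uses as well.

Several steps of \cite{MP} disappear: the parametrix series in $b$, the Besov estimates on products of densities, the mixed forward--backward estimates, the comparison of different freezing points, and the mollification of $\sigma$ and $F_1$ in It\^o's formula. Tightness follows from the Gaussian upper bound, and one identity gives both uniqueness and the Markov property.
\end{remark}

Section~\ref{sec:prel} reduces the estimates to unit scale and treats $b=0$. Section~\ref{sec:cauchy} solves the Kolmogorov equation. Section~\ref{sec:moll} proves \eqref{key}, and Section~\ref{sec:MP} passes to the limit. Appendix~\ref{app} proves two estimates for $b=0$ that are not part of the theorem quoted from \cite{CMPZ}.

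\section{Preliminaries}\label{sec:prel}

\subsection{Besov spaces}
Let $\chi$ be smooth and even, with $\chi=1$ on $\{|\xi|_\bd\le1\}$ and $\chi=0$ on $\{|\xi|_\bd\ge2\}$. Put $\chi_j=\chi\circ\T_{4^{-j}}$. Let $\Delta_0$ and $\Delta_j$, $j\ge1$, be the Fourier multipliers with symbols $\chi$ and $\chi_j-\chi_{j-1}$. For $|\alpha|<2$, the space $\cC^\alpha$ is defined by the norm\footnote{The norm in \cite{MP} is $\|g(1,\cdot)*f\|_\infty+\sup_{v\le1}v^{-\alpha/2}\|k_v*f\|_\infty$, where $g$ is a multiple of $g_{1/2}$ and $k_v=v\partial_vg(v,\cdot)$. It is equivalent to ours. The Fourier transform of $g(1,\cdot)$ has no zero and that of $k_v$ vanishes only at $0$, so $\|\Delta_0f\|_\infty\le C\|g(1,\cdot)*f\|_\infty$ and, by scaling, $\|\Delta_jf\|_\infty\le C\|k_{4^{-j}}*f\|_\infty$ for $j\ge1$. For the converse, sum over $j$ the bounds $\|k_v*\Delta_jf\|_\infty\le C\min(4^jv,(4^jv)^{-1})\|\Delta_jf\|_\infty$ and $\|g(1,\cdot)*\Delta_jf\|_\infty\le C4^{-j}\|\Delta_jf\|_\infty$.}
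\[
\|f\|_\alpha=\sup_{j\ge0}2^{j\alpha}\|\Delta_jf\|_\infty .
\]
If $f$ also depends on time, we take the supremum over $[0,T]$ and call the space $L^\infty\cC^\alpha$. Measurability in time is understood against test functions. We use the following two facts; see \cite[Chapter 5]{Tr} and \cite[Section 2]{HZZZ}.

\smallskip
\noindent\emph{H\"older description.} For $\alpha\in(0,1)$, $\cC^\alpha$ consists of the bounded functions that are $\alpha$-H\"older for $|\cdot|_\bd$. For $\alpha\in(1,2)$ and $R\in\R$, put
\[
\|f\|_{\alpha,R}:=\sup_x\big(|f(x)|+|\nabla_1f(x)|\big)+\sup_{x\ne x'}\frac{|\nabla_1f(x)-\nabla_1f(x')|}{|x-x'|_\bd^{\alpha-1}}+\sup_{x\ne x',\,x_1=x_1'}\frac{|f(x)-f(x')|}{|x-x'|_\bd^{\alpha}},
\]
where all points are restricted to $|x|,|x'|\ge R$. Then $\|f\|_\alpha$ is equivalent to $\|f\|_{\alpha,0}$. In particular,
\begin{equation}\label{taylor}
|f(x')-f(x)-\nabla_1f(x)(x_1'-x_1)|\le C_\alpha\|f\|_\alpha|x-x'|_\bd^\alpha .
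\end{equation}

\noindent\emph{Products.} Bony's product extends the pointwise product, and
\begin{equation}\label{bony}
\|fh\|_\vartheta\le C_\vartheta\|f\|_\vartheta\|h\|_\gamma,\qquad-\gamma<\vartheta<0.
\end{equation}

Fix once and for all $\beta'$ with $\max(-\gamma,\gamma-1)<\beta'<\beta$. For $f\in\cC^\beta$, the mollification $f^{(n)}=g_1(1/n,\cdot)*f$ is a bounded function. Since $\|\Delta_j(f^{(n)}-f)\|_\infty\le C\min(1,4^j/n)\|\Delta_jf\|_\infty$, we have
\begin{equation}\label{moll}
\|f^{(n)}\|_\beta\le\|f\|_\beta,\qquad\|f^{(n)}-f\|_{\beta'}\le Cn^{(\beta'-\beta)/2}\|f\|_\beta .
\end{equation}
For $\tau\le T$, only the blocks $\Delta_if$ with $2^i\le C2^j\tau^{-1/2}$ contribute to $\Delta_j(f\circ\T_\tau)$. Summing them gives
\begin{equation}\label{dil}
\|f\circ\T_\tau\|_\beta\le C\tau^{\beta/2}\|f\|_\beta .
\end{equation}

\subsection{The non-singular density}
The following is contained in \cite[Theorem 1.1]{CMPZ}, applied with the square diffusion matrix $(\sigma\sigma^*)^{1/2}$.

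\begin{proposition}[\cite{CMPZ}]\label{known}
Assume \textbf{\textup{[H]}} with $b=0$. From each $(s,x)$, equation \eqref{SDE} has a weak solution, unique in law. It has a transition density $p^0(s,x,t,y)$, continuous in $(x,y)$, which satisfies \eqref{E1} and \eqref{E2}. Moreover, for $\eta\in(0,1)$, $j\in\{0,1\}$ and $t-s\ge1/2$,
\[
|\nabla_{x_1}^jp^0(x,y)-\nabla_{x_1}^jp^0(x',y)|\le C_\eta|x-x'|_\bd^\eta\big(G_{\lambda_\eta}(x,y)+G_{\lambda_\eta}(x',y)\big).
\]
Here all constants may also depend on a bound for $\sup_t|\F(t,0)|$.
\end{proposition}

We denote by $P_{s,t}$ the transition operators for $b=0$, and by
\[
\cA_r\varphi=\tfrac12\operatorname{tr}\big(\sigma\sigma^*(r,\cdot)\nabla_1^2\varphi\big)+\nabla\varphi\,\F(r,\cdot)
\]
their generator. By well-posedness, each weak solution is Markov in its filtration, and its law is measurable in the starting point \cite[Chapter 6]{SV}.

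If $b$ is a bounded function, then $F_1+b$ satisfies \textbf{[H-$\F$]} with a larger constant. So \eqref{SDE} is again well posed and has a continuous density $p$. The task is to estimate $p$ without using $\|b\|_\infty$.

\subsection{Reduction to unit scale}
We call a system \emph{normalized} if $T=1$ and $|\F(r,0)|\le K$ for all $r$. We call it \emph{centred} if in addition $F_2(r,0)=0$. A \emph{characteristic} is an absolutely continuous curve $\theta$ such that
\[
|\dot\theta^1_r-F_1(r,\theta_r)|\le2K,\qquad\dot\theta^2_r=F_2(r,\theta_r).
\]
There is one through every point of $[0,T]\times\R^{2d}$. Indeed, after averaging $F_1$ over unit balls, the field is continuous in space with linear growth, and Carath\'eodory's existence theorem applies.

\begin{lemma}[Rescaling]\label{zoom}
Let $\theta$ be a characteristic, $0\le s<t\le T$ and $\tau=t-s$. The substitution $X^\sharp_r=\T_\tau^{-1}(X_{s+\tau r}-\theta_{s+\tau r})$ turns \eqref{SDE} on $[s,t]$ into a centred system, with the same $\cE$ and with $K$ replaced by some $C$. Moreover,
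\begin{equation}\label{flow}
1+\big|\T_\tau^{-1}(\widetilde\theta_{t,s}(x)-\theta_t)\big|\asymp1+\big|\T_\tau^{-1}(x-\theta_s)\big| .
\end{equation}
\end{lemma}

\begin{proof}
The new coefficients at $(r,z)$ are
\[
\sigma^\sharp=\sigma,\qquad F_1^\sharp=\tau^{1/2}(F_1-\dot\theta^1),\qquad F_2^\sharp=\tau^{-1/2}(F_2-\dot\theta^2),\qquad b^\sharp=\tau^{1/2}b,
\]
with the right sides evaluated at time $s+\tau r$ and point $\theta_{s+\tau r}+\T_\tau z$. Thus $\nabla_1F_2^\sharp=\nabla_1F_2$, and each bound on increments in \textbf{[H]} is multiplied by positive powers of $\tau\le T$. For $b^\sharp$ use \eqref{dil}. The system is centred by the definition of a characteristic, and so $|\F^\sharp(r,z)|\le C(1+|z|)$.

On $[s,t]$ we have $|\widetilde F_1-F_1|\le C$ and $|\widetilde F_2-F_2|\le C\tau^{1/2}$. Hence the image $\xi$ of the curve $\widetilde\theta_{\cdot,s}(x)$ under the substitution satisfies $|\dot\xi_r|\le|\F^\sharp(r,\xi_r)|+C\le C(1+|\xi_r|)$. So $\log(1+|\xi_r|)$ is $C$-Lipschitz on $[0,1]$, which gives \eqref{flow}.
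\end{proof}

In a normalized system, linear growth gives in the same way
\begin{equation}\label{flow1}
1+|\widetilde\theta_{t,s}(x)|\asymp1+|x|,\qquad 1+|\theta_t|\asymp1+|\theta_s|\ \text{ for every characteristic }\theta .
\end{equation}
If $r\in(0,1]$, $m>0$ and $1\le r+m\le2$, then $\T_r^2+\T_m^2\asymp I$. Convolving two Gaussians, we obtain for a normalized system
\begin{equation}\label{conv}
\int G_C(0,x,r,z)\,g_C(m,z)\dd z\le C'e^{-c|x|^2}.
\end{equation}

\begin{lemma}[Reduction]\label{reduce}
Suppose that every normalized system with bounded $b$ satisfies
\begin{align}
p(0,x,1,0)&\ge c\,e^{-C|x|^2},\label{N1}\\
\|p(0,\cdot,1,0)\|_{2+\beta,R}&\le Ce^{-cR^2},&&R\ge0,\label{N2}\\
|\nabla_{x_1}^\delta p(0,x,1,y)-\nabla_{x_1}^\delta p(0,x,1,0)|&\le C|y|_\bd^\gamma\,e^{-c|x|^2},&&|y|_\bd\le1,\ \delta\in\{0,1\}.\label{N3}
\end{align}
Then every system with bounded $b$ satisfies \eqref{E1}--\eqref{E5}. The same implication holds within the class $b=0$.
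\end{lemma}

\begin{proof}
Rescale along a characteristic with $\theta_t=y$, and put $x^\sharp=\T_\tau^{-1}(x-\theta_s)$. Then
\[
p(s,x,t,y')=\tau^{-2d}p^\sharp\big(0,x^\sharp,1,\T_\tau^{-1}(y'-y)\big).
\]
By \eqref{flow}, for $\lambda$ large enough,
\[
\tau^{-2d}e^{-c|x^\sharp|^2}\le CG_\lambda(x,y),\qquad \tau^{-2d}e^{-C|x^\sharp|^2}\ge c\,G_{1/\lambda}(x,y).
\]
Now apply \eqref{N1}--\eqref{N3}, with $R=|x^\sharp|$ or $R=\min(|x^\sharp|,|x'^\sharp|)$. We get \eqref{E1} and \eqref{E2}. We also get \eqref{E3}--\eqref{E5} with the largest exponents, for increments of $|\cdot|_\bd$-size at most $\sqrt\tau$. For such increments, smaller exponents give weaker bounds. For larger increments, \eqref{E3}--\eqref{E5} follow from \eqref{E1}, \eqref{E2} and the triangle inequality.
\end{proof}

\subsection{Estimates for the non-singular density}
The next lemma is proved in Appendix~\ref{app}.

\begin{lemma}\label{sens}
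Consider a normalized system with $b=0$, and let $t-s\ge1/2$. Then
\begin{align}
|p^0(s,x,t,y)-p^0(s,x,t,0)|&\le C|y|_\bd^\gamma\,e^{-c|x|^2},&&|y|_\bd\le1,\label{fwd}\\
\|P_{s,t}\varphi\|_\alpha&\le C_\alpha\|\varphi\|_\infty,&&1<\alpha<2.\label{bwd}
\end{align}
\end{lemma}

\begin{proposition}\label{regular}
Normalized systems with $b=0$ satisfy \eqref{N1}--\eqref{N3}. Hence $p^0$ satisfies \eqref{E1}--\eqref{E5} under \textbf{\textup{[H]}}.
\end{proposition}

\begin{proof}
Let $f=p^0(0,\cdot,1,0)$. Proposition~\ref{known} and \eqref{flow1} give \eqref{N1} and $|f(x)|+|\nabla_1f(x)|\le Ce^{-c|x|^2}$. Since $f=P_{0,1/2}\,p^0(\frac12,\cdot,1,0)$, estimate \eqref{bwd} gives $\|f\|_{2+\beta/2}\le C$. Each increment in $\|f\|_{2+\beta,R}$ is therefore bounded both by $Ce^{-cR^2}$ and by a higher power of $|x-x'|_\bd$ than required. A weighted geometric mean of the two bounds gives \eqref{N2}.

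The left side of \eqref{N3} is at most
\[
\int\big|\nabla_{x_1}^\delta p^0(0,x,\tfrac12,z)\big|\,\big|p^0(\tfrac12,z,1,y)-p^0(\tfrac12,z,1,0)\big|\dd z .
\]
Proposition~\ref{known}, \eqref{fwd} and \eqref{conv} bound this by $C|y|_\bd^\gamma e^{-c|x|^2}$.
\end{proof}

\section{The Kolmogorov Cauchy problem}\label{sec:cauchy}

\subsection{The semigroup on distributions}

\begin{lemma}\label{semi}
Let $\vartheta\in\{\beta',\beta\}$, $1<\alpha<2$ and $\tau=t-s>0$. For bounded $f$,
\begin{equation}\label{smooth}
\|P_{s,t}f\|_\infty\le C\tau^{\vartheta/2}\|f\|_\vartheta,\qquad\|P_{s,t}f\|_\alpha\le C_\alpha\tau^{(\vartheta-\alpha)/2}\|f\|_\vartheta .
\end{equation}
\end{lemma}

\begin{proof}
Let $\pi=p^0(s,x,t,\cdot)$. Integrating \eqref{E5} gives $\|\pi(\cdot+z)-\pi\|_{L^1}\le C(|z|_\bd/\sqrt\tau)^\gamma$. The kernel of $\Delta_j$ has mean zero for $j\ge1$, and $\tau\le T$. Hence $\|\Delta_j\pi\|_{L^1}\le C\min(1,(2^j\sqrt\tau)^{-\gamma})$ for all $j\ge0$. Since $0<-\vartheta<\gamma$,
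\[
|P_{s,t}f(x)|\le\sum_{|i-j|\le1}\|\Delta_j\pi\|_{L^1}\|\Delta_if\|_\infty\le C\|f\|_\vartheta\sum_j2^{-j\vartheta}\min\big(1,(2^j\sqrt\tau)^{-\gamma}\big)\le C\tau^{\vartheta/2}\|f\|_\vartheta .
\]
Next, \eqref{bwd} and Lemma~\ref{zoom} give $\|P_{s,t}\varphi\|_\alpha\le C_\alpha\tau^{-\alpha/2}\|\varphi\|_\infty$. The second bound follows by splitting $P_{s,t}$ at the midpoint of $[s,t]$.
\end{proof}

As in \cite{MP}, we extend $P_{s,t}$ to $\cC^\beta$ by continuity for a weaker norm, here $\|\cdot\|_{\beta'}$. Thus $P_{s,t}f=\lim_nP_{s,t}f^{(n)}$, and \eqref{smooth} remains true by \eqref{moll}. For $\omega\ge0$ and $f\in L^\infty\cC^\beta$, put
\[
U_\omega f(s)=\int_s^Te^{-\omega(r-s)}P_{s,r}f(r)\dd r .
\]
With $\kappa=(1+\beta'-\gamma)/2>0$, we have the Schauder estimates
\begin{equation}\label{schauder}
\|U_\omega f\|_{1+\gamma}\le C\omega^{-\kappa}\|f\|_{\beta'}\quad(\omega>0),\qquad\|U_\omega f\|_{2+\beta}\le C\|f\|_\beta\quad(\omega\ge0).
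\end{equation}
The first is the time integral of \eqref{smooth}. For the second, take $\alpha=2+\beta/2$. Then \eqref{smooth} gives
\[
\|\Delta_jU_\omega f(s)\|_\infty\le C\|f\|_\beta\int_0^\infty\min\big(r^{\beta/2},2^{-j\alpha}r^{(\beta-\alpha)/2}\big)\dd r\le C2^{-j(2+\beta)}\|f\|_\beta .
\]

\subsection{Well-posedness, stability and It\^o's formula}

\begin{lemma}\label{fixed}
There is $\omega_0=\omega_0(\Theta)$ such that, for $\omega\ge\omega_0$ and $w\in L^\infty\cC^{2+\beta}$, the equation
\[
v=w+U_\omega(\nabla_1v\,b)
\]
has a unique solution in $L^\infty\cC^{1+\gamma}$. It satisfies $\|v\|_{1+\gamma}\le2\|w\|_{1+\gamma}$ and $\|v\|_{2+\beta}\le C\|w\|_{2+\beta}$. The solutions $v^{(n)}$ associated with $b^{(n)}$ converge to $v$ in $L^\infty\cC^{1+\gamma}$.
\end{lemma}

\begin{proof}
By \eqref{bony} and \eqref{schauder},
\[
\|U_\omega(\nabla_1v\,b)\|_{1+\gamma}\le C\omega^{-\kappa}\|b\|_{\beta'}\|v\|_{1+\gamma},\qquad\|U_\omega(\nabla_1v\,b)\|_{2+\beta}\le C\|b\|_\beta\|v\|_{1+\gamma}.
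\]
For large $\omega$, the first inequality gives a contraction of ratio $1/2$. The second then bounds $\|v\|_{2+\beta}$. Subtracting the equations for $v^{(n)}$ and $v$ gives $\|v^{(n)}-v\|_{1+\gamma}\le C\|b^{(n)}-b\|_{\beta'}\|v\|_{1+\gamma}$, which tends to $0$.
\end{proof}

The next lemma is a first-order It\^o formula in the spirit of Gozzi and Russo \cite{GR}. It requires neither $\nabla_1^2u$ nor $\nabla_2u$.

\begin{lemma}\label{ito}
Let $b$ and $f$ be bounded functions. Let $u\in L^\infty\cC^{1+\gamma}$ satisfy $u(s)=P_{s,T}u(T)-U_0f(s)$ for all $s$. Then $u$ and $\nabla_1u$ are jointly continuous, and from each $(s,x)$ there is a weak solution of \eqref{SDE} such that
\begin{equation}\label{itof}
\mathrm du(r,X_r)=(f+\nabla_1u\,b)(r,X_r)\dd r+(\nabla_1u\,\sigma)(r,X_r)\dd W_r .
\end{equation}
\end{lemma}

\begin{proof}
It suffices to treat $b=0$. A Girsanov change of measure with the bounded drift $\sigma^*(\sigma\sigma^*)^{-1}b$ then gives the general case. Constants in this proof may depend on all the data.

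Since $u(s)=P_{s,r}u(r)+O(r-s)$, we have $|u(s,x)-u(r,x)|\le C\,\E_{s,x}|X_r-x|_\bd+C(r-s)$. So $u$ is jointly continuous. So is $\nabla_1u$, which by \eqref{taylor} is a uniform limit of difference quotients of $u$.

By the Markov property, $M_r=u(r,X_r)-\int_s^rf(v,X_v)\dd v$ is a martingale. Fix $t>s$ and divide $[s,t]$ into intervals $[r,r']$ of length $h$. On each of them put $\xi=\E[X_{r'}\mid\cF_r]$. Then $\E|X_{r'}-\xi|_\bd^4\le Ch^2$ by \eqref{E1}, and $X^1_{r'}-\xi_1=\int_r^{r'}\sigma\dd W+O(h)$ in $L^2$. Expand $u(r',X_{r'})$ around $\xi$ by \eqref{taylor}, and subtract the conditional expectation given $\cF_r$. This yields
\[
M_{r'}-M_r=\int_r^{r'}\nabla_1u(r',\xi)\,\sigma(v,X_v)\dd W_v+e_r,\qquad\E[e_r\mid\cF_r]=0,\quad\E|e_r|^2\le Ch^{1+\gamma}.
\]
The errors $e_r$ are orthogonal, so their sum has second moment $O(h^\gamma)$. The step processes $\nabla_1u(r',\xi)$ are bounded, and at each time $v$ they converge in probability to $\nabla_1u(v,X_v)$ as $h\to0$. Hence $M_t-M_s=\int_s^t(\nabla_1u\,\sigma)(v,X_v)\dd W_v$.
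\end{proof}

\section{Density estimates for the mollified equation via a change of variable}\label{sec:moll}

\begin{theorem}\label{bounded}
Assume \textbf{\textup{[H]}}, and suppose that $b$ is a bounded function. Then the density of \eqref{SDE} satisfies \eqref{E1}--\eqref{E5}, with constants depending only on $\Theta$.
\end{theorem}

\begin{proof}
By Lemma~\ref{reduce}, we may assume that the system is normalized and prove \eqref{N1}--\eqref{N3}.

\smallskip
\noindent\emph{Step 1: the change of variable.} Choose $\eps\in(0,1/2]$, depending only on $\cE$, with the following property: the matrices $A(I+B)^{-1}$, for $A\in\cE$ and $|B|\le\eps$, lie in a compact convex set $\widehat\cE$ of invertible matrices. A small closed neighbourhood of $\cE$ serves as $\widehat\cE$.

Let $u$ be the $\R^d$-valued solution of
\[
u=U_\omega(b+\nabla_1u\,b).
\]
By Lemma~\ref{fixed} and \eqref{schauder}, we can fix $\omega=\omega(\Theta)$ so that
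\[
\|u(r)\|_{1+\gamma,0}\le\eps\ \text{ for all }r,\qquad\|u\|_{2+\beta}\le C,\qquad u(1)=0 .
\]
Put $\Phi_r(x)=(x_1+u(r,x),x_2)$. Since $|\nabla_1u|\le1/2$, this is a $C^1$ diffeomorphism in $x_1$ for each fixed $x_2$. Its inverse has the form $\Psi_r(z)=(\Psi^1_r(z),z_2)$, with $\Psi_r^1(z)=z_1-u(r,\Psi_r(z))$. This relation gives $|\Psi_r(z)-z|\le1/2$ and
\begin{equation}\label{inverse}
|\Psi^1_r(z)-\Psi^1_r(z')|\le2|z_1-z_1'|+C\min\big(1,|z_2-z_2'|^{(1+\gamma)/3}\big).
\end{equation}
In particular $\Psi_r$, like $\Phi_r$, is $C$-Lipschitz for $|\cdot|_\bd$.

\smallskip
\noindent\emph{Step 2: the new equation.} For bounded $f$, Fubini's theorem gives $U_\omega f=U_0(f-\omega U_\omega f)$. So Lemma~\ref{ito} applies to $u$ with $f=\omega u-b-\nabla_1u\,b$, and
\[
\mathrm du(r,X_r)=(\omega u-b)(r,X_r)\dd r+(\nabla_1u\,\sigma)(r,X_r)\dd W_r .
\]
Adding the equation for $X^1$ cancels $b$. Thus $\Phi_r(X_r)$ solves a system of the form \eqref{SDE}, with $\widehat b=0$ and
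\[
\widehat F_1=(F_1+\omega u)\circ\Psi,\qquad\widehat F_2=F_2\circ\Psi,\qquad\widehat\sigma=\big((I+\nabla_1u)\sigma\big)\circ\Psi .
\]
This system is normalized and satisfies \textbf{[H]}, with $(K,\cE)$ replaced by $(C,\widehat\cE)$:
\begin{itemize}
\item The condition on $\widehat F_1$ and the bound on $\widehat\F(r,0)$ hold because $u$ and $\Psi_r(z)-z$ are bounded.
\item The matrix $\widehat\sigma$ is uniformly elliptic because $|\nabla_1u|\le1/2$. It is $\gamma$-H\"older because $\sigma$ and $\nabla_1u$ are, and $\Psi_r$ is Lipschitz for $|\cdot|_\bd$.
\item The matrix $\nabla_1\widehat F_2=\big(\nabla_1F_2\,(I+\nabla_1u)^{-1}\big)\circ\Psi$ lies in $\widehat\cE$. It is $\gamma$-H\"older in $z_1$, because $\Psi_r$ is Lipschitz in $z_1$ and fixes $z_2$.
\item The bound on the $z_2$-increments of $\widehat F_2$ follows from \eqref{inverse}, since $F_2$ is Lipschitz in $x_1$.
\end{itemize}
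By Proposition~\ref{regular}, its density $\widehat p$ satisfies \eqref{N1}--\eqref{N3}. Since $\Phi_1$ is the identity, uniqueness in law and continuity in $y$ give \eqref{key}:
\[
p(0,x,1,y)=\widehat p\,(0,\Phi_0(x),1,y).
\]

\smallskip
\noindent\emph{Step 3: transfer of the estimates.} We have $|\Phi_0(x)-x|\le1/2$ and
\[
\nabla_1(f\circ\Phi_0)=\big((\nabla_1f)\circ\Phi_0\big)\,(I+\nabla_1u(0,\cdot)).
\]
So \eqref{N1} and \eqref{N3} pass from $\widehat p$ to $p$. For \eqref{N2}, it suffices to show that
\[
\|f\circ\Phi_0\|_{2+\beta,R}\le C\|f\|_{2+\beta,R-1}.
\]
The first two terms of the norm are controlled by the chain rule, since $\nabla_1u$ is $(1+\beta)$-H\"older and $\Phi_0$ is Lipschitz for $|\cdot|_\bd$. For the third, let $x_1=x_1'$ and pass through the point $(x_1+u(0,x),x_2')$. This gives
\[
|f(\Phi_0(x))-f(\Phi_0(x'))|\le\|f\|_{2+\beta,R-1}\big(|x-x'|_\bd^{2+\beta}+|u(0,x)-u(0,x')|\big),
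\]
and $|u(0,x)-u(0,x')|\le C|x-x'|_\bd^{2+\beta}$.
\end{proof}

\section{The singular martingale problem}\label{sec:MP}

We use the formulation of \cite{MP}. Let $\cS$ be the Schwartz space, $\ell\in\cS$ and $f\in L^\infty([0,T];\cS)$. A \emph{mild solution} with data $(f,\ell)$ is a function $u\in C([0,T];C_b(\R^{2d}))$ that lies in $L^\infty\cC^\alpha$ for all $\alpha<2+\beta$ and satisfies
\begin{equation}\label{mild}
u(s)=P_{s,T}\ell+\int_s^TP_{s,r}\big(\nabla_1u\,b-f\big)(r)\dd r,\qquad s\in[0,T].
\end{equation}

\begin{definition}\label{defMP}
A probability measure on $C([t_0,T];\R^{2d})$ solves the martingale problem started from $(t_0,\mu_0)$ if $X_{t_0}$ has law $\mu_0$ and, for all data $(f,\ell)$ with mild solution $u$, the process
\[
M^u_r=u(r,X_r)-u(t_0,X_{t_0})-\int_{t_0}^rf(v,X_v)\dd v
\]
is a martingale. As $M^u$ is bounded, it is equivalent to ask for a local martingale.
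\end{definition}

Let $\PP^{(n)}_{s,x}$ and $p^{(n)}$ be the law and the density of \eqref{SDE} with $b$ replaced by $b^{(n)}$. By \eqref{moll} and Theorem~\ref{bounded}, the $p^{(n)}$ satisfy \eqref{E1}--\eqref{E5} uniformly in $n$.

\begin{lemma}\label{mildlem}
For all data $(f,\ell)$ there is a unique mild solution $u$. It is the uniform limit of the mild solutions $u^{(n)}$ associated with $b^{(n)}$. Moreover, $M^{u^{(n)}}$ is a martingale under each $\PP^{(n)}_{t_0,x}$.
\end{lemma}

\begin{proof}
The function $\cA\ell$ is bounded, and It\^o's formula gives $P_{s,T}\ell=\ell+U_0(\cA\ell)(s)$. For $v(s)=e^{-\omega(T-s)}u(s)$, equation \eqref{mild} is the equation of Lemma~\ref{fixed} with
\[
w(s)=e^{-\omega(T-s)}\big(\ell+U_0(\cA\ell-f)(s)\big),
\]
and $w\in L^\infty\cC^{2+\beta}$ by \eqref{schauder}. Together with Lemma~\ref{ito}, this proves everything except that $u\in C([0,T];C_b)$.

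For this last point, note that $u^{(n)}(s,x)=\E^{(n)}_{s,x}\big[\ell(X_T)-\int_s^Tf(r,X_r)\dd r\big]$. By \eqref{E1} and the linear growth of $\F$, this tends to $0$ as $|x|\to\infty$, uniformly in $s$. Being jointly continuous, $u^{(n)}$ is then uniformly continuous, and so is $u$.
\end{proof}

\subsection{Existence}
Here constants may depend on $\sup_t|\F(t,0)|$. We have $|\widetilde\theta_{t,s}(x)-x|\le C(t-s)(1+|x|)$. Applying \eqref{E1} on $[s,t]$ and then on $[t_0,s]$ gives
\[
\E^{(n)}_{t_0,x}|X_t-X_s|^4\le C(1+|x|^4)(t-s)^2 .
\]
By Kolmogorov's criterion, the laws $\PP^{(n)}_{t_0,x}$ are tight, uniformly in $n$ and in $x$ in bounded sets. So the mixtures $\int\PP^{(n)}_{t_0,x}\,\mu_0(\mathrm dx)$ are tight.

Under the $n$-th mixture, $M^{u^{(n)}}$ is a martingale. Also, $M^{u^{(n)}}_r$ converges uniformly to $M^u_r$, which is a bounded continuous function of the path. Hence every limit point solves the martingale problem started from $(t_0,\mu_0)$.

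\subsection{Uniqueness and Markov property}
Fix $t_0\le s<t\le T$, $\varphi\in\cS$ and $0<\eps<t-s$. Let $u_\eps$ be the mild solution with $\ell=0$ and $f(r,x)=-\eps^{-1}\mathbf 1_{[t-\eps,t]}(r)\varphi(x)$. Under any solution of the martingale problem,
\begin{equation}\label{uniq}
\E\Big[\frac1\eps\int_{t-\eps}^t\varphi(X_r)\dd r\,\Big|\,\cF_s\Big]=u_\eps(s,X_s).
\end{equation}
First apply this to a solution started from $(s,\delta_x)$. By continuity of paths, $u_\eps(s,x)\to\E\,\varphi(X_t)$ as $\eps\to0$. So the law $P(s,x;t,\cdot)$ of $X_t$ does not depend on the chosen solution, and it is Borel in $x$.

Now let $\eps\to0$ in \eqref{uniq} for an arbitrary solution. We get
\[
\E[\varphi(X_t)\mid\cF_s]=\int\varphi(y)\,P(s,X_s;t,\mathrm dy).
\]
This is the Markov property. Together with $\mu_0$, it determines the finite-dimensional distributions. Parts (i) and (ii) of Theorem~\ref{main} follow.

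\subsection{Density estimates}
By tightness and uniqueness, $\PP^{(n)}_{s,x}\to\PP_{s,x}$ weakly. Fix $s<t$. By \eqref{E1}--\eqref{E5}, the functions $p^{(n)}$ and $\nabla_{x_1}p^{(n)}$ are uniformly bounded and equicontinuous in $(x,y)$. Along a subsequence they converge locally uniformly to a function $p$ and to $\nabla_{x_1}p$. Then $p(s,x,t,\cdot)$ is a density of $P(s,x;t,\cdot)$, and the five estimates pass to the limit. This completes the proof of Theorem~\ref{main}.\qed

\begin{proof}[Proof of Theorem~\ref{nondeg}]
Add the equation $\mathrm dX^2_t=X^1_t\dd t$ and use the mollifier $\rho\otimes\rho$. For distributions independent of $x_2$, the isotropic and anisotropic Besov norms are equivalent, so \textbf{[H]} holds. The operators $P_{s,t}$ preserve independence of $x_2$, so Section~\ref{sec:cauchy} holds on $\R^d$. In Theorem~\ref{bounded}, take $x_2=x_2'$ and $y_2=y_2'$, and integrate in $y_2$. This gives the required estimates for the mollified equation on $\R^d$. The arguments of the present section then apply unchanged.
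\end{proof}

\appendix

\section{Sensitivity of the non-singular density: proof of Lemma~\ref{sens}}\label{app}

Throughout, $b=0$. Both estimates come from a comparison with a single Gaussian process, obtained by linearizing along a characteristic as in \cite{DM,CMPZ}. For \eqref{fwd} we test Duhamel's formula one scale at a time; a related use of dyadic scales appears in \cite{HWZ}. For \eqref{bwd} we adapt to the backward variable the one-step approximation of Fournier and Printems \cite{FP} and Debussche and Romito \cite{DR}.

\subsection{Preliminaries}
For a centred system put $A_r=\nabla_1F_2(r,0)$. By \textbf{[H]},
\begin{equation}\label{lin}
|\sigma(r,z)-\sigma(r,0)|\le C|z|_\bd^\gamma,\quad|F_1(r,z)|\le C(1+|z|),\quad|F_2(r,z)-A_rz_1|\le C\big(|z|_\bd^{1+\gamma}+|z_2|\big).
\end{equation}
The linearized system, whose generator we denote by $\bar\cA_r$, is
\[
\mathrm d\bar X^1_r=\sigma(r,0)\dd W_r,\qquad\mathrm d\bar X^2_r=A_r\bar X^1_r\dd r .
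\]
Given $\bar X_r=z$, the vector $\bar X_t$ is Gaussian with mean $R_{r,t}z=(z_1,z_2+\int_r^tA_v\dd v\;z_1)$. Its covariance satisfies
\begin{equation}\label{cov}
\Sigma_{r,t}\asymp\T_{t-r}^2 .
\end{equation}
To see this, note that $\langle\Sigma_{r,t}\xi,\xi\rangle\asymp\int_r^t|\psi(v)|^2\dd v$, where $\psi(v)=\xi_1+\int_v^tA^*_{v'}\xi_2\dd v'$. Put $N=|\xi_1|+(t-r)|\xi_2|$. Then $|\psi|\le CN$, and $\psi$ is $CN/(t-r)$-Lipschitz. Averages of $A$ lie in $\cE$, so $|\psi(r)-\psi(t)|\ge c(t-r)|\xi_2|$. As $\psi(t)=\xi_1$, we have $|\psi|\ge cN$ at one of the two endpoints. Hence the integral is comparable to $(t-r)N^2$, which is \eqref{cov}.

\subsection{Proof of the estimate in the forward variable}
By the upper bound in Proposition~\ref{known}, it suffices to prove \eqref{fwd} for $|y|_\bd\le1/2$. A characteristic through $(t,0)$ is bounded by \eqref{flow1}. Rescaling along it, we may assume $s=0$, $t=1$ and $|y|_\bd\le1$.

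Put $\pi=p^0(0,x,1,\cdot)$ and $\pi_h=g_1(h,\cdot)*\pi$ for $0<h\le1$. Let $D$ be a component of $\T_h\nabla$, or a product of two such components. We claim that
\begin{equation}\label{claim}
|D\pi_h(y)|\le Ch^{\gamma/2}e^{-c|x|^2},\qquad|y|\le1 .
\end{equation}
This suffices. Indeed, $h\partial_h\pi_h=\frac12(h\Delta_{y_1}+3h^3\Delta_{y_2})\pi_h$, so integration in $h$ gives $|\pi_h-\pi|\le Ch^{\gamma/2}e^{-c|x|^2}$ on the unit ball. For $h=|y|_\bd^2$, the mean value theorem gives the same bound for $|\pi_h(y)-\pi_h(0)|$. Together these bounds give \eqref{fwd}.

To prove \eqref{claim}, translate by a characteristic through $(1,y)$, which is again bounded. We may thus assume that $y=0$ and that the system is centred. Let $\Gamma_r$ be the centred Gaussian density with covariance $\Sigma_{r,1}+\T_h^2$, and put
\[
w(r,z):=\E\big[Dg_1(h,\bar X_1)\,\big|\,\bar X_r=z\big]=(D\Gamma_r)(R_{r,1}z).
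\]
This function is smooth in $z$ and Lipschitz in $r$, and $(\partial_r+\bar\cA_r)w=0$ for almost every $r$. It\^o's formula gives
\begin{equation}\label{duh}
\pm D\pi_h(0)=\E_{0,x}\,w(1,X_1)=w(0,x)+\int_0^1\E_{0,x}\big[(\cA_r-\bar\cA_r)w(r,X_r)\big]\dd r .
\end{equation}

Put $m=1-r+h$. The covariance of $\Gamma_r$ is comparable to $\T_m^2$ by \eqref{cov}. The matrices $\T_m^{-1}R_{r,1}^{\pm1}\T_m$ are bounded, and $|\T_h\T_m^{-1}|\le(h/m)^{1/2}$. Hence
\[
|(\T_m\nabla)^jw(r,z)|\le C(h/m)^{1/2}g_C(m,z),\qquad j=0,1,2 .
\]
In particular $|w(0,x)|\le Ch^{1/2}e^{-c|x|^2}$. By \eqref{lin}, absorbing powers of $z$ into the Gaussian,
\begin{align*}
|(\cA_r-\bar\cA_r)w(r,z)|&\le C\Big(\frac hm\Big)^{1/2}\Big(\frac{|z|_\bd^\gamma}{m}+\frac{1+|z|}{m^{1/2}}+\frac{|z|_\bd^{1+\gamma}+|z_2|}{m^{3/2}}\Big)g_C(m,z)\\
&\le Ch^{1/2}m^{(\gamma-3)/2}g_{C'}(m,z).
\end{align*}
By Proposition~\ref{known} and \eqref{conv}, the integral in \eqref{duh} is at most
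\[
Ce^{-c|x|^2}h^{1/2}\int_h^\infty m^{(\gamma-3)/2}\dd m\le Ch^{\gamma/2}e^{-c|x|^2}
\]
in absolute value, since $\gamma<1$. This proves \eqref{claim}.\qed

\subsection{Proof of the estimate in the backward variable}
Let $\|\varphi\|_\infty\le1$ and $t-s\ge1/2$. Integrating Proposition~\ref{known} in $y$ shows that $P_{s,t}\varphi$ and $\nabla_1P_{s,t}\varphi$ are bounded in $\cC^\eta$ for every $\eta\in(0,1)$. It remains to prove, for all $\alpha\in(0,2)$ and all normalized systems, that
\begin{equation}\label{Ha}
|P_{s,t}\varphi(x_1,x_2+z)-P_{s,t}\varphi(x)|\le C_\alpha|z|^{\alpha/3},\qquad z\in\R^d,\quad t-s\ge1/2 .
\end{equation}
We know this for $\alpha=1/2$. Fix $0<\eps\le\gamma/24$, and allow constants to depend on $\eps$ and $\alpha$. We show that if \eqref{Ha} holds for some $\alpha\in[1/2,2-4\eps]$, then it holds for $\alpha+\eps$. Finitely many steps then give an exponent above $2-4\eps$, which is enough.

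Rescaling along a characteristic through $(s,x)$, we may assume that $s=0$, $t=1$, $x=0$ and that the system is centred. Write $|z|=a^3$ and $h=a^{2(1-\eps)}$. We may assume $0<h\le1/2$, and then $|z|\le h^{3/2}$.

Let $X$ start from $(0,\zeta)$, where $\zeta\in\{0,z\}$. Let $\bar X$ start from $0$ and be driven by the same $W$. Apply Lemma~\ref{zoom} on $[0,h]$ with $\theta=0$. The rescaled process starts in the unit ball and its coefficients have linear growth, so $\E|\T_h^{-1}X_r|^4\le C$ for $r\le h$. By \eqref{lin}, we obtain successively
\begin{equation}\label{couple}
|\E X_h^1|\le Ch,\qquad\sup_{r\le h}\|X^1_r-\bar X^1_r\|_{L^2}\le Ch^{(1+\gamma)/2},\qquad\|X^2_h-\zeta-\bar X^2_h\|_{L^2}\le Ch^{(3+\gamma)/2}.
\end{equation}

Put $f=P_{h,1}\varphi$ and $\phi=f(0,\cdot)$. By hypothesis, $\phi$ is H\"older of order $\alpha/3$. Since $\nabla_1f$ is bounded in $\cC^{1-\eps}$,
\[
|f(y)-\phi(y_2)-\nabla_1f(0)y_1|\le C|y|_\bd^{2-\eps}.
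\]
With \eqref{couple}, this gives
\[
P_{0,1}\varphi(0,\zeta)=\E f(X_h)=\E\,\phi(\zeta+\bar X^2_h)+O\big(h^{\alpha(3+\gamma)/6}+h^{1-\eps/2}\big).
\]
By \eqref{cov}, $\bar X^2_h$ has a Gaussian density $k$ with covariance comparable to $h^3I$. Hence, for every $\zeta\in\R^d$,
\[
\big|\nabla_\zeta\E\,\phi(\zeta+\bar X^2_h)\big|\le\int|\phi(\zeta+v)-\phi(\zeta)|\,|\nabla k(v)|\dd v\le Ch^{(\alpha-3)/2}.
\]
Combining the last two displays and substituting $h=a^{2(1-\eps)}$, we get
\[
|P_{0,1}\varphi(0,z)-P_{0,1}\varphi(0,0)|\le C\big(a^{\alpha+\eps(3-\alpha)}+a^{\alpha(1+\gamma/3)(1-\eps)}+a^{(2-\eps)(1-\eps)}\big).
\]
The three exponents are at least $\alpha+\eps$, $\alpha+\gamma/6-3\eps$ and $2-3\eps$, respectively. Each of these is at least $\alpha+\eps$, and $a\le1$. This proves \eqref{Ha} for $\alpha+\eps$, and \eqref{bwd} follows.\qed

\end{document}
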